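# A short Fourier proof of the mixing theorem for long-jump random walks on finite nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saloff-Coste and Wang proved that the relaxation time and the mixing time of a long-jump random walk on a finite nilpotent group are comparable to the diameter of a weighted word length. We give a short, self-contained proof. Plancherel's formula and a determinant show that *any* probability measure that is $\ell^2$-mixed on the abelianization is $\ell^2$-mixed on the whole group after boundedly many convolutions. Applied to the walk, this bounds the mixing time. Applied to the uniform measure on a box, it bounds the diameter.

## 1. Introduction

### The theorem

Let $G$ be a nontrivial finite nilpotent group of class at most $\ell$, generated by $s_1,\dots,s_k$. Fix $0<\varepsilon<1$ and exponents $\alpha_1,\dots,\alpha_k\in[\varepsilon,2-\varepsilon]$. Let $N_i$ be the order of $s_i$, and put
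$$p_i(j)=\frac{a_i}{(1+|j|)^{1+\alpha_i}},\qquad j\in\mathbb Z,\quad -N_i/2<j\le N_i/2,$$
where $a_i$ is the normalizing constant. The *long-jump measure* $\mu$ is the law of $s_i^j$, where $i$ is uniform in $\{1,\dots,k\}$ and $j$ has law $p_i$. It is symmetric.

For a word $w$ in the generators and their inverses, let $\deg_i(w)$ count the letters $s_i^{\pm1}$. The weighted diameter is
$$D=\max_{g\in G}\ \min_{w\text{ representing }g}\ \max_i\ \deg_i(w)^{\alpha_i}\ \ge 1 .$$

Let $u$ be the uniform measure on $G$, and put
$$d(n)=\|\mu^{*n}-u\|_{TV}=\tfrac12\sum_g|\mu^{*n}(g)-u(g)|,\qquad t_{\rm mix}=\min\{n:d(n)\le\tfrac14\}.$$
Let $\beta_1$ be the second largest eigenvalue of the operator $Kf(x)=\sum_g\mu(g)f(xg)$.

Throughout, $c$ and $C$ are positive constants that depend only on $k,\ell,\varepsilon$ and may change from one occurrence to the next. We write $A\asymp B$ for $cB\le A\le CB$.

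**Theorem 1** (Saloff-Coste and Wang [SW, Theorems 1.3 and 1.4]). *We have*
$$1-\beta_1\asymp 1/D,\qquad\qquad \tfrac12e^{-Cn/D}\le d(n)\le 2e^{-cn/D}\quad\text{for all }n\ge0 .$$
*In particular, $t_{\rm mix}\asymp D$.*

Theorem 1.4 of [SW] is displayed without prefactors in front of the exponentials, but the inequality proved in [SW, §4] has them. They are necessary. In §4.1 we show that both bounds fail at $n=1$ without them, and that both hold without them once $n$ is at least a fixed multiple of $D$.

### Previous work

For simple random walk, Diaconis and Saloff-Coste [DS1] proved that the mixing time is of the order of the squared diameter. For long jumps, the only proof of Theorem 1 that I know is the original one. It combines five ingredients:

1. A theorem of Saloff-Coste and Zheng [SZ] that rewrites words in nilpotent groups as bounded products of powers.
2. Volume doubling, deduced from growth estimates in free nilpotent groups [SZ] and a lemma of Guivarc'h.
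3. A pseudo-Poincaré inequality.
4. A test-function computation for the spectral gap.
5. The Nash inequality method of [DS2].

The principle that the abelianization governs a nilpotent group is well established. For diameters, see Breuillard–Tointon [BT] and El-Baz–Pagano [EP]. For mixing, Hermon–Huang [HH] and Hermon–Huang–Salez [HHS] prove very sharp comparisons under a degree condition. The condition in [HHS] requires the projected measure to have $O(\log|G/[G,G]|)$ atoms, whereas a projected long-jump measure has at least $|G/[G,G]|^{1/k}$. Huang [Hu] allows large supports but assumes conjugacy invariance. These results therefore do not give Theorem 1.

### What is new

For a probability measure $\nu$ on a finite group $G$, let
$$\Delta(\nu)=|G|\sum_g\nu(g)^2-1 .$$
This is the squared $\ell^2(u)$ distance between the density of $\nu$ and $1$. Call $\nu$ **flat** if $\Delta(\nu)\le\frac12$.

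**Theorem 2.** *Let $G$ be a finite nilpotent group of class at most $\ell$ with $k$ generators, and let $M=\prod_{j=2}^{\ell}3(k^j+5)$. If the image of a probability measure $\nu$ in $G/[G,G]$ is flat, then $\nu^{*M}$ is flat.*

No symmetry, invariance or support condition is imposed on $\nu$. To my knowledge, Theorem 2 and the resulting proof of Theorem 1 are new.

The whole proof is in §§2–3 and uses none of ingredients 1–5. Its inputs are Schur's lemma, Plancherel's formula, and the fact that iterated commutators of generators generate the lower central quotients. The paper [SW] also proves volume doubling and an $\ell^2$ estimate at times $n\ll D$. We neither use nor reprove those two additional results.

The idea of playing the dimensions of representations against Plancherel's formula goes back to Sarnak–Xue [SX] and Gowers [Go]; see also Varjú [V]. We apply it to one central character at a time. The Fourier bound on total variation is due to Diaconis and Shahshahani (see [Di]). Viewing characters as separated lattice points is a familiar device for abelian walks; see, for example, [Ho].

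## 2. Lifting from the abelianization

Let $\rho$ range over the irreducible unitary representations of a finite group $G$, and let $d_\rho$ be the dimension of $\rho$. Write $\hat f(\rho)=\sum_g f(g)\rho(g)$, and let $\|\cdot\|$ be the Hilbert–Schmidt norm. Plancherel's formula is
$$|G|\sum_g|f(g)|^2=\sum_\rho d_\rho\|\hat f(\rho)\|^2 .$$
Thus $\Delta(\nu)=\sum_{\rho\ne1}d_\rho\|\hat\nu(\rho)\|^2$. We use three standard inequalities:
$$\Delta(\nu^{*m})\le\Delta(\nu)^m\ \ (m\ge1),\qquad 4\|\nu-u\|_{TV}^2\le\Delta(\nu),\qquad |\operatorname{supp}\nu|\ge\frac{|G|}{1+\Delta(\nu)} .\tag{1}$$
The first follows from $\|A^m\|\le\|A\|^m$. The other two follow from Cauchy–Schwarz.

**Lemma 3.** *Let $Z\subseteq[G,G]$ be a central subgroup of a finite group $G$, generated by $r$ elements. Let $\nu$ be a probability measure on $G$, with image $\bar\nu$ in $G/Z$. For every integer $m\ge r+3$,*
$$\Delta(\nu^{*m})\le\Delta(\bar\nu)^m+2^{r+3}\Big(\frac{1+\Delta(\bar\nu)}2\Big)^m .$$

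*Proof.* By Schur's lemma, $Z$ acts in each $\rho$ by a scalar character $\omega$. Let $I_\omega$ be the set of $\rho$ with a given $\omega$. The set $I_1$ consists of the irreducible representations of $G/Z$. Its nontrivial members contribute $\Delta(\bar\nu^{*m})\le\Delta(\bar\nu)^m$ to $\Delta(\nu^{*m})$.

Now let $\omega$ have order $q\ge2$. We make two observations.

*Every $\rho\in I_\omega$ has $d_\rho\ge q$.* The homomorphism $\det\rho$ is trivial on $[G,G]$. Hence $\omega(z)^{d_\rho}=\det\rho(z)=1$ for all $z\in Z$, and so $q$ divides $d_\rho$.

*The set $I_\omega$ carries no more Fourier mass than $I_1$.* Put
$$\nu_\omega(g)=\frac1{|Z|}\sum_{z\in Z}\omega(z)\nu(gz).$$
Then $\hat\nu_\omega(\rho)=\hat\nu(\rho)\cdot|Z|^{-1}\sum_z\omega(z)\rho(z)^{-1}$, which equals $\hat\nu(\rho)$ for $\rho\in I_\omega$ and $0$ otherwise. Since $|\nu_\omega|\le\nu_1$ pointwise, Plancherel's formula gives
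$$\sum_{\rho\in I_\omega}d_\rho\|\hat\nu(\rho)\|^2\le\sum_{\rho\in I_1}d_\rho\|\hat\nu(\rho)\|^2=1+\Delta(\bar\nu).$$

By these two observations, the contribution of $I_\omega$ to $\Delta(\nu^{*m})$ is
$$\sum_{\rho\in I_\omega}d_\rho\|\hat\nu(\rho)^m\|^2\le\sum_{\rho\in I_\omega}d_\rho^{\,1-m}\big(d_\rho\|\hat\nu(\rho)\|^2\big)^m\le q^{1-m}\big(1+\Delta(\bar\nu)\big)^m .$$
A character of order $q$ sends each generator of $Z$ to a $q$-th root of unity, so there are at most $q^r$ such characters. The lemma follows because
$$\sum_{q\ge2}q^{r+1-m}\le2^{r+3-m}\sum_{q\ge2}q^{-2}\le 2^{r+3-m}.\qquad\square$$

*Proof of Theorem 2.* In Lemma 3, suppose that $\bar\nu$ is flat and take $m=3(r+5)$. Since $(3/4)^3<1/2$, both terms on the right are at most $\frac14$. So $\nu^{*m}$ is flat.

Let $G_1=G$ and $G_{j+1}=[G_j,G]$, so that $G_{\ell+1}=\{e\}$. For $j\ge2$, the group $G_j/G_{j+1}$ is central in $G/G_{j+1}$ and lies in its commutator subgroup. It is generated by the $k^j$ commutators $[\cdots[s_{i_1},s_{i_2}],\dots,s_{i_j}]$. This standard fact follows by induction, because the commutator map $G_{j-1}/G_j\times G/G_2\to G_j/G_{j+1}$ is bilinear and its values generate the target.

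Apply the first paragraph to $G/G_{j+1}\to G/G_j$, with $r=k^j$, for $j=2,\dots,\ell$ in turn. $\square$

## 3. Proof of Theorem 1

From now on, a *character* is a homomorphism $\chi$ from $G$ to the unit circle. Nontrivial characters exist because $G$ is nilpotent and nontrivial. Write $\chi(s_i)=e^{2\pi\mathrm i\,\theta_i(\chi)}$ with $\theta_i(\chi)\in(-\frac12,\frac12]$. Define a time scale $\tau$, length scales $L_i$ and a *height* $h$ by
$$\frac1\tau=\min_{\chi\ne1}\max_i|\theta_i(\chi)|^{\alpha_i},\qquad L_i=\tau^{1/\alpha_i},\qquad h(\chi)=\max_iL_i|\theta_i(\chi)| .$$
These definitions give
$$\tau\ge1,\qquad \min_{\chi\ne1}h(\chi)=1 .\tag{2}$$

**Lemma 4.** *If a probability measure $\nu$ on $G$ satisfies $|\hat\nu(\chi)|\le 1/(3h(\chi))$ for all $\chi\neq1$, then $\nu^{*2kM}$ is flat.*

*Proof.* Attach to $\chi$ the point $(L_i\theta_i(\chi))_i\in\mathbb R^k$. The points attached to $\chi\ne\chi'$ are at sup-distance at least $h(\chi/\chi')\ge1$, so the open unit cubes centred at them are disjoint. Comparing volumes, for $t\ge1$ there are at most $(2t+1)^k\le(3t)^k$ characters of height at most $t$.

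List the characters as $\chi_1=1,\chi_2,\chi_3,\dots$ in order of height. Then
$$j\le(3h(\chi_j))^k\qquad(j\ge2).\tag{3}$$
The image of $\nu^{*2k}$ in $G/[G,G]$ therefore has
$$\Delta=\sum_{j\ge2}|\hat\nu(\chi_j)|^{4k}\le\sum_{j\ge2}j^{-4}<\tfrac12 .$$
Apply Theorem 2. $\square$

### Step 1. The diameter satisfies $D\asymp\tau$

Let $\nu$ be the law of $s_1^{U_1}\cdots s_k^{U_k}$, where the $U_i$ are independent and $U_i$ is uniform on $\{0,1,\dots,\lfloor2L_i\rfloor\}$. Then $\hat\nu(\chi)=\prod_i\mathbb E\,e^{2\pi\mathrm i\,U_i\theta_i(\chi)}$. Every factor has modulus at most $1$. Summing the geometric series, the $i$-th factor also has modulus at most
$$\frac1{2L_i|\sin\pi\theta_i(\chi)|}\le\frac1{4L_i|\theta_i(\chi)|}.$$
So $|\hat\nu(\chi)|\le1/(4h(\chi))$, and $\nu^{*2kM}$ is flat by Lemma 4.

By (1), the support $A$ of $\nu^{*2kM}$ contains more than half of $G$. Thus $A$ meets $gA^{-1}$ for every $g$, which means that $G=AA$. Every element is therefore represented by a word with $\deg_i\le8kML_i$ for all $i$. Hence $D\le(8kM)^2\tau$.

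Conversely, take $\chi$ with $h(\chi)=1$. Since $\sum_g\chi(g)=0$, some $g$ has $\operatorname{Re}\chi(g)\le0$. Every word $w$ representing this $g$ satisfies
$$\tfrac14\le\sum_i\deg_i(w)\,|\theta_i(\chi)|\le\sum_i\deg_i(w)/L_i .$$
So $\deg_i(w)\ge L_i/(4k)$ for some $i$, and $D\ge\tau/(4k)^2$.

### Step 2. The eigenvalues attached to characters

We have $1\le1/a_i\le1+2/\varepsilon$, so $a_i\asymp1$ and $\mu(e)\ge c$. Since $\mu$ is symmetric, $\hat\mu(\chi)$ is real, and
$$1-\hat\mu(\chi)=\frac1k\sum_i\psi_i(\theta_i(\chi)),\qquad\text{where }\ \psi_i(\theta)=2\sum_jp_i(j)\sin^2(\pi j\theta).$$

Suppose that $\theta=\theta_i(\chi)\ne0$, and put $x=1/|\theta|$. Then $2\le x\le N_i$, because $N_i\theta$ is an integer. We have $|\sin\pi j\theta|\ge2j/x$ for $1\le j\le x/2$, and $|\sin\pi j\theta|\le\min(\pi|j|/x,1)$ for all $j$. Hence
$$\frac c{x^2}\sum_{1\le j\le x/2}j^{1-\alpha_i}\ \le\ \psi_i(\theta)\ \le\ \frac C{x^2}\sum_{1\le j\le x}j^{1-\alpha_i}+C\sum_{j>x}j^{-1-\alpha_i}.\tag{4}$$
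Both sides are $\asymp x^{-\alpha_i}=|\theta|^{\alpha_i}$. It follows that $1-\hat\mu(\chi)\asymp\tau^{-1}\max_i(L_i|\theta_i(\chi)|)^{\alpha_i}$. By (2),
$$\frac{c\,h(\chi)^\varepsilon}\tau\le1-\hat\mu(\chi)\le\frac{C\,h(\chi)^2}\tau\qquad(\chi\ne1).\tag{5}$$

### Step 3. The upper bound on $d(n)$

We have $1+\hat\mu(\chi)\ge2\mu(e)\ge c$. Multiplying this by the lower bound in (5) gives
$$\hat\mu(\chi)^2\le1-c\,h(\chi)^\varepsilon/\tau\le\exp\big(-c\,h(\chi)^\varepsilon/\tau\big).\tag{6}$$
Take $n_0=\lceil C\tau\rceil$ with $C$ large enough. Using $h^\varepsilon\ge1+\varepsilon\log h$, we get
$$|\hat\mu(\chi)|^{n_0}\le\exp\Big(-\frac2\varepsilon h(\chi)^\varepsilon\Big)\le\frac1{3h(\chi)}\qquad(\chi\ne1).$$
By Lemma 4, $\mu^{*T}$ is flat for $T=2kMn_0$. By Step 1, $T\le CD$.

Now (1) gives $d(jT)\le2^{-j/2}$ for all integers $j\ge0$. Since $d$ is nonincreasing,
$$d(n)\le2^{-\lfloor n/T\rfloor/2}\le2e^{-cn/D}.\tag{7}$$

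### Step 4. The spectral gap and the lower bound on $d(n)$

Let $f$ be a real eigenfunction of $K$ with eigenvalue $\beta_1$ and mean zero. Since $K$ commutes with left translations, we may assume that $f(e)=\max|f|=1$. Then
$$|\beta_1|^n=\Big|\sum_g\big(\mu^{*n}(g)-u(g)\big)f(g)\Big|\le2d(n).\tag{8}$$
Combine this with (7), take $n$-th roots and let $n\to\infty$. We obtain $\beta_1\le e^{-c/D}$. Since $D\ge1$, this gives $1-\beta_1\ge c/D$.

A character $\chi$ of height $1$ is an eigenfunction of $K$ with mean zero and eigenvalue $\hat\mu(\chi)$. So (5) and Step 1 give $1-\beta_1\le C/D$.

Finally, fix $g\ne e$. We have $\mu(g)\le\mu(e)/2$, because $p_i(j)\le p_i(0)/2$ for $j\ne0$. The Rayleigh quotient of $\mathbf 1_e-\mathbf 1_g$ therefore shows that $\beta_1\ge\mu(e)-\mu(g)\ge c$. Hence
$$\log(1/\beta_1)\le(1-\beta_1)/\beta_1\le C/D,$$
and (8) gives $d(n)\ge\frac12e^{-Cn/D}$.

The two bounds on $d(n)$ give $t_{\rm mix}\asymp D$. This completes the proof of Theorem 1. $\square$

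## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. The prefactors and the $\ell^2$ distance

Neither prefactor in Theorem 1 can be replaced by $1$ for all $n\ge1$. Consider $G=(\mathbb Z/N\mathbb Z)^k$ with the standard generators and all $\alpha_i=1$, so that $D=\lfloor N/2\rfloor$. Recall that $1-d(1)=\sum_g\min(\mu(g),u(g))$.

- For $k=1$, we have $\mu(j)\ge1/N$ when $|j|\le c\sqrt N$. So $1-d(1)\ge c/\sqrt N$, and $d(1)\ge e^{-C/D}$ fails for large $N$.
- For $k=3$, the support of $\mu$ has at most $3N$ points. So $1-d(1)\le3/N^2$, and $d(1)\le e^{-c/D}$ fails for large $N$.

From times of order $D$ onward, the prefactors can be dropped.

**Proposition 5.** *Fix $\delta>0$, and allow the constants to depend on $\delta$. For all $n\ge\delta D$,*
$$e^{-Cn/D}\le d(n)\le e^{-cn/D},\qquad e^{-Cn/D}\le\Delta(\mu^{*n})^{1/2}\le Ce^{-cn/D}.$$

*Proof.* The lower bounds follow from Theorem 1, from (1), and from $\frac12\ge e^{-n/(\delta D)}$.

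For the upper bounds, note that $\Delta(\mu^{*n})$ is nonincreasing in $n$, by convexity. We first show that $\Delta(\mu^{*n})\le C$.

If $n<M$, then $D<M/\delta$. So $|G|$ is bounded, and $\Delta\le|G|$ suffices. If $n\ge M$, put $n'=\lfloor n/M\rfloor\ge c\tau$. By (3) and (6), the image of $\mu^{*n'}$ in $G/[G,G]$ has
$$\Delta\le\sum_{j\ge2}\exp(-cj^{\varepsilon/k})\le C .$$
Applying Lemma 3 along the lower central series, as in the proof of Theorem 2, gives $\Delta(\mu^{*n})\le\Delta(\mu^{*n'M})\le C$.

Together with $\Delta(\mu^{*jT})\le2^{-j}$ for $j\ge1$, this proves the $\ell^2$ upper bound.

Now put $f=|G|\mu^{*n}$ and $b=1/(1+\Delta(\mu^{*n}))\in[c,1]$. Averaging the inequality $\min(f,1)\ge bf-(bf)^2/4$ over $G$ gives $1-d(n)\ge3b/4$. So $d(n)\le\min(1-c,\,2e^{-cn/D})$, which implies $d(n)\le e^{-cn/D}$ with a smaller $c$. $\square$

### 4.2. All positive exponents

The proof also gives the extension of Theorem 1 to exponents $\alpha_i\ge2$ treated in [SW, §6]. For $x\ge1$, put
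$$H_\alpha(x)=1+\int_1^xt^{1-\alpha}\,dt,\qquad\Phi_\alpha(x)=\frac{x^2}{H_\alpha(x)},$$
and put $\Phi_\alpha(x)=x^2$ for $0\le x\le1$. For fixed $\alpha$ and $x\ge2$, this is comparable to $x^\alpha$, $x^2/\log x$ or $x^2$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. These are the cost functions of [SW, §6]. Using $\Phi_\alpha$ keeps the constants uniform across $\alpha=2$.

**Proposition 6.** *Theorem 1 holds for all $\alpha_i\in[\varepsilon,1/\varepsilon]$ if $D$ is defined with $\Phi_{\alpha_i}(\deg_i(w))$ in place of $\deg_i(w)^{\alpha_i}$.*

*Proof.* For $x\ge1$ and $\alpha\ge\varepsilon$,
$$x^{2-\alpha}=1+(2-\alpha)\big(H_\alpha(x)-1\big)\le(2-\varepsilon)H_\alpha(x).\tag{9}$$
So $x\Phi_\alpha'(x)/\Phi_\alpha(x)=2-x^{2-\alpha}/H_\alpha(x)$ lies in $[\varepsilon,2]$ for $x>1$. It follows that
$$t^\varepsilon\Phi_\alpha(x)\le\Phi_\alpha(tx)\le t^2\Phi_\alpha(x)\qquad(t\ge1,\ x\ge0).\tag{10}$$

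With the convention $\Phi_\alpha(\infty)=\infty$, redefine
$$\tau=\max_{\chi\ne1}\min_i\Phi_{\alpha_i}\big(1/|\theta_i(\chi)|\big),\qquad L_i=\Phi_{\alpha_i}^{-1}(\tau),$$
and keep the definition of $h$. Then (2) still holds, and hence so does Lemma 4. Step 1 uses only the monotonicity of the cost functions and the upper bound in (10).

In (4), the two finite sums are $\asymp H_{\alpha_i}(x)$. By (9), the tail is at most $Cx^{-\alpha_i}\le Cx^{-2}H_{\alpha_i}(x)$. Hence $\psi_i(\theta)\asymp1/\Phi_{\alpha_i}(1/|\theta|)$, and (5) follows from (10). Steps 3 and 4 are unchanged. $\square$
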